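\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Rem}[Def]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eu}{\chi_{\mathrm{top}}}
\newcommand{\tb}{\tau_{\mathrm{BCOV}}}

\begin{document}
\title{Calabi--Yau Threefolds of Type K: Integral Mirror Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

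\begin{abstract}
A Calabi--Yau threefold of type K is a free quotient of the product of a K3 surface $S$ and an elliptic curve by a group $G=H\rtimes C_2$.
Hashimoto and Kanazawa explained its self-mirror symmetry by a lattice duality which holds over $\Q$ but in general not over $\Z$.
We show that the duality becomes integral when one of its two sides is computed on the resolution of $S/H$.
We then prove mirror symmetry in genus zero and one for all eight families and decide when it respects the integral structures.
It does for the six families with $H$ cyclic. For the other two, no Calabi--Yau threefold is an integral mirror in genus zero and one.
We also correct the published computation of the Brauer groups.
\end{abstract}

\section{Introduction}
The subject of this paper is mirror symmetry over the integers for Calabi--Yau threefolds of type K.
By a Calabi--Yau threefold we mean a smooth complex projective threefold with trivial canonical bundle and $h^{1,0}=0$.
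Such a threefold $X$ is {\it of type K} if $X=(S\times E)/G$, where $S$ is a K3 surface, $E$ is an elliptic curve and $G$ is a finite group acting freely. We always take $G$ minimal.
By \cite{OS,HK1} there are eight deformation families, one for each of the groups
$$
C_2,\quad C_2^2,\quad C_2^3,\quad D_6,\quad D_8,\quad D_{10},\quad D_{12},\quad C_2\times D_8 .
$$
We have $G=H\rtimes\langle\iota\rangle$, where $H$ acts symplectically on $S$ and $\iota$ is an Enriques involution.
The group $H$ is cyclic unless $G$ is $C_2^3$ or $C_2\times D_8$.

Let $M_G=H^2(S,\Z)^G$, and let $N_G$ be the lattice of $H$-invariant, $\iota$-anti-invariant classes.
The main theorem of Hashimoto and Kanazawa \cite{HK2} states that $U\oplus M_G$ and $N_G$ are isomorphic over $\Q$.
They deduce that the A- and B-Yukawa couplings of $X$ have the same limit, over $\Q$ and up to a scalar.
The two lattices are not isomorphic over $\Z$ unless $H$ is trivial.
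Our first result is an integral form of the duality.
Let $\hat S$ be the minimal resolution of $S/H$, and let $\hat N_G\subset H^2(\hat S,\Z)$ be the primitive closure of the push-forward of $N_G$.
For very general $S$ this is the transcendental lattice of $\hat S$.

\begin{Thm}[Theorem \ref{duality}]\label{intro1}
For each of the eight groups there is an isomorphism $U\oplus M_G\cong\hat N_G$ of lattices over $\Z$.
\end{Thm}

The natural question is then whether the threefold $X$ is its own mirror over $\Z$.
A {\it mirror isomorphism} from a Calabi--Yau threefold $Y$ to $X$ identifies the A-model variation of Hodge structure of $Y$ with the variation $H^3(X)$.
It is {\it integral} if it takes the topological K-group of $Y$ onto $H^3(X,\Z)$, both modulo torsion.
In genus one, mirror symmetry asks in addition for the {\it BCOV formula} \cite{BCOV}, which expresses the analytic torsion invariant of $X$ by the genus one Gromov--Witten invariants of $Y$.
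The precise definitions are in Section \ref{SECT_def}.
Our main result answers the question for every family.

\begin{Thm}[Theorems \ref{positive} and \ref{negative}]\label{intro2}
Let $X$ be a Calabi--Yau threefold of type K.
\begin{enumerate}
\item If $H$ is cyclic, there is an integral mirror isomorphism from $X$ to itself which satisfies the BCOV formula.
\item If $H$ is not cyclic, the same holds over $\Z[1/2]$. However, no integral mirror isomorphism from any Calabi--Yau threefold to $X$ satisfies the BCOV formula.
\item If the BCOV formula is not required, then $X$ is its own integral mirror for $G=C_2\times D_8$. For $G=C_2^3$ there is no integral mirror isomorphism from any Calabi--Yau threefold to $X$.
\end{enumerate}
\end{Thm}

The same division into six and two families appears in the Brauer group.

\begin{Thm}[Theorem \ref{brauer}]\label{intro3}
We have $\Br(X)\cong\Z/2$ if $H$ is cyclic, and $\Br(X)=0$ otherwise.
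\end{Thm}

This differs from \cite[Theorem 3.16]{HK2} for the five groups with $|H|$ even. Remark \ref{REM_error} locates the discrepancy.

Let us describe the closest earlier work.
For $G=C_2$, the Enriques Calabi--Yau threefold of \cite{FHSV}, both sides of the BCOV formula are known.
Following predictions of Harvey--Moore \cite{HM} and Klemm--Mari\~no \cite{KM}, the analytic side was computed by Fang--Lu--Yoshikawa \cite{FLY}, and the enumerative side by Maulik--Pandharipande \cite{MP} and Oberdieck \cite{Ob}.
We use \cite{FLY} and \cite{Ob} as input.
Ab\'anades-Joglar and Eriksson \cite{AE} compare the two sides for Enriques and bielliptic surfaces.
For cyclic $H$, Theorem \ref{intro1} and the symmetry of eta products used in Section \ref{SECT_pos} are analogues of the Fricke duality of $(S\times E)/H$ found by Persson and Volpato \cite{PV}.
Our main topological tool is Allcock's odd unimodular period lattice of an Enriques surface \cite{Al}.

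\subsection*{Structure of Paper}
Section 2 collects what we need on Enriques surfaces.
Section 3 proves the integral duality and computes $\Br(X)$, $H^3(X,\Z)$ and the K-group.
Section 4 computes the genus one invariants of the A- and B-models.
Section 5 proves Theorem \ref{intro2}.

\section{Lattices and Enriques Surfaces}

\subsection{Lattices}
We identify $H^2$ and $H_2$ of a K3 surface and write $x\cdot y$ for the intersection form.
We often use the halved form
$$
(x,y):=\tfrac12\,x\cdot y ,
$$
and $P^*$ denotes the dual of a lattice $P$ with respect to the halved form.
The hyperbolic plane is $U$, the positive definite root lattices are $\sA_k,\sD_k,\sE_k$, and $P(\lambda)$ is $P$ with its form multiplied by $\lambda$.
If $P\subset H^2(S,\Z)$, we regard $U\oplus P$ as the set of Mukai vectors $(r,\ell,r')\in H^0\oplus P\oplus H^4$, with square $\ell^2-2rr'$.
A subscript $f$ means modulo torsion, and $C$ denotes a non-zero constant which may change from line to line.

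Let a group $\Delta$ act freely and properly discontinuously on a simply-connected manifold $Z$, and let $\mathcal A$ be $\Z$ with an action of $\Delta$.
The Cartan--Leray spectral sequence gives a natural exact sequence
\begin{equation}\label{hopf}
H_3(\Delta,\mathcal A)\to H_0(\Delta,H_2(Z,\Z)\otimes\mathcal A)\to H_2(Z/\Delta,\mathcal A)\to H_2(\Delta,\mathcal A)\to0 .
\end{equation}

\subsection{Enriques Surfaces}
Let $g$ be an Enriques involution of a K3 surface $S$. Put $T=S/\langle g\rangle$ and $\Lambda=H^2(S,\Z)$.
The invariant and anti-invariant lattices are
$$
\Lambda^g\cong U(2)\oplus\sE_8(-2),\qquad \Lambda_g\cong U\oplus U(2)\oplus\sE_8(-2).
$$
Let $\Z^w$ be the sign local system on $T$, and let $I_g$ be the kernel of the push-forward $\Lambda\to H_2(T,\Z)$.

\begin{Lem}[cf.\ \cite{Al}]\label{allcock}
The transfer identifies $H_2(T,\Z^w)$ with $I_g$, and $I_g^*=I_g$.
Suppose that $\gamma\in\Lambda_g$ and $\delta\in I_g$ satisfy $\gamma^2=0$ and $\gamma\cdot\delta=-1$, and let $W$ be their orthogonal complement in $\Lambda_g$.
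Then $W\cong U(2)\oplus\sE_8(-2)$ and $I_g=\Z\,2\gamma+\Z\delta+W$.
\end{Lem}
\begin{proof}
The double covering gives an exact sequence $0=H_3(T,\Z)\to H_2(T,\Z^w)\to\Lambda\to H_2(T,\Z)$.
The transfer doubles intersection numbers, so $I_g^*=I_g$ by Poincar\'e duality.
Comparing discriminants, we see that $I_g$ has index $2$ in $\Lambda_g$.
The classes $\gamma,\delta$ span a copy of $U$. Hence $W$ has rank $10$ and the same discriminant form as $\Lambda_g$, so $W(1/2)$ is even and unimodular.
Finally $I_g$ contains $(1-g)\Lambda=\Lambda_g^*$, which contains $2\gamma$ and $W$.
\end{proof}

\subsection{The Borcherds $\Phi$-function}
We follow \cite[Section 2]{KMY}.
Borcherds' form $\Phi$ \cite{Bo} is a holomorphic function, homogeneous of degree $-4$, on the cone over a component of the period domain of $U\oplus U(2)\oplus\sE_8(-2)$.
Its square is invariant under the isometries preserving this component, and it does not vanish at the period of any Enriques surface.
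Thus $\|\Phi(T)\|^2:=2^{-4}(\omega_S\cdot\overline{\omega}_S)^4|\Phi(\omega_S)|^2$ is an invariant of $T$.
For $z\in\Lambda^g\otimes\C$ with $\im z$ in the positive cone, let $\Phi(z)$ be the value of $\Phi$ at $e^z=(1,z,z^2/2)\in(U\oplus\Lambda^g)\otimes\C$.
This is the expansion at the level one cusp. It has constant term $1$ and is invariant under the isometries of $\Lambda^g$ preserving the positive cone.

\begin{Thm}[{\cite[Corollary 1.2]{Ob}}]\label{oberdieck}
The genus one Gromov--Witten invariants of $T$ satisfy
$$
\sum_{\beta\ne0}N^T_{1,\beta}\,e^{2\pi i\int_\beta z}=-\frac18\log\Phi(z),\qquad z\in H^2(T,\C)=\Lambda^g\otimes\C .
$$
\end{Thm}

Let $\mathcal V$ be the space of Laurent polynomials $F(\xi)$ in $\xi=(\xi_1,\xi_2)$ with exponents in $[-2,2]^2$ and $F(\xi^{-1})=F(\xi)$.
Each $F\ne0$ defines a curve of bidegree $(4,4)$ on $\PP^1\times\PP^1$.
Let $\mathcal V^\circ$ be the open set where this curve has at most simple singularities.
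For $F\in\mathcal V^\circ$, the minimal resolution $S_F$ of the double covering $u^2=F(\xi)$ is a K3 surface, the Horikawa model. It carries the form and the involution
$$
\omega_F=\frac{d\log\xi_1\wedge d\log\xi_2}{u},\qquad \iota(\xi,u)=(\xi^{-1},-u).
$$
The involution is free if $F$ does not vanish at the four points with $\xi^2=1$.
We need the following variant of the resultant formula of Kawaguchi--Mukai--Yoshikawa \cite[Theorem 1.1]{KMY}.

\begin{Lem}\label{horikawa}
If $\iota$ is free, then
$\|\Phi(S_F/\langle\iota\rangle)\|^2=C\,\bigl(\int_{S_F}\omega_F\wedge\overline{\omega}_F\bigr)^4\prod_{\xi^2=1}|F(\xi)|$, with $C$ independent of $F$.
\end{Lem}
\begin{proof}
The space $\mathcal V$ consists of the quadric sections of the four-nodal quartic del Pezzo surface $(\PP^1\times\PP^1)/(\xi\sim\xi^{-1})$.
A general pencil in $\mathcal V$ therefore contains only smooth or nodal curves, and $\mathcal V\setminus\mathcal V^\circ$ has codimension at least $2$.

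Locally on $\mathcal V^\circ$, the double coverings have a simultaneous resolution after a finite base change. Where $\iota$ is free, the same holds for their quotients by $\iota$.
Hence $\Psi(F):=\Phi(\omega_F)^2$ is holomorphic and nowhere zero where $\iota$ is free, and is bounded near every point of $\mathcal V^\circ$.
So $\Psi$ extends holomorphically to $\mathcal V$.
It is homogeneous of degree $4$, hence a quartic polynomial, and its zero divisor is supported on the four hyperplanes $F(\xi)=0$ with $\xi^2=1$.
Translations by $2$-torsion points preserve $\Psi$ and permute these hyperplanes transitively. Thus $\Psi=C\prod_{\xi^2=1}F(\xi)$.
\end{proof}

\section{Calabi--Yau Threefolds of Type K}

\subsection{Construction}\label{SECT_constr}
Let $\pi\colon S\times E\to X$ be the covering with group $G=H\rtimes\langle\iota\rangle$, and put $n=|H|$ and $\rho=\rank M_G$.
We recall some facts from \cite{HK1,HK2}.
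The group $H$ is abelian and $\iota$ acts on it by inversion. Every $g\in G\setminus H$ is an Enriques involution of $S$.
On $E$, the group $H$ acts faithfully by translations and $\iota$ acts as $-1$.
For fixed $G$ the actions on $S$ form one deformation family.
By \cite[Proposition 3.11]{HK1} and \cite[Section 3]{HK2}, a generic member is $S_F$ with its involution $\iota$, where $F\in\mathcal V$ is a generic $H$-invariant polynomial.
Here $H$ fixes $u$ and acts on $\xi$ as the kernel of the homomorphism $s=(s_1,s_2)\colon(\C^\times)^2\to(\C^\times)^2$ in the following table.
$$
\begin{array}{|c|c|c|c|c|c|}\hline
G&H&s_1,\ s_2&R&\overline R&R'\\ \hline
C_2&C_1&\xi_1,\ \xi_2&0&0&\sE_8\\ \hline
C_2^2&C_2&\xi_1^2,\ \xi_2&4\sA_1&\sD_4&\sD_4\\ \hline
C_2^3&C_2\times C_2&\xi_1^2,\ \xi_2^2&6\sA_1&\sD_6&2\sA_1\\ \hline
D_6&C_3&\xi_1\xi_2^2,\ \xi_1\xi_2^{-1}&3\sA_2&\sE_6&\sA_2\\ \hline
D_8&C_4&\xi_1^2\xi_2,\ \xi_1^2\xi_2^{-1}&\sA_1+2\sA_3&\sE_7&\sA_1\\ \hline
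D_{10}&C_5&\xi_1^2\xi_2^{-1},\ \xi_1\xi_2^2&2\sA_4&\sE_8&0\\ \hline
D_{12}&C_6&\xi_1^2\xi_2^2,\ \xi_1^2\xi_2^{-1}&\sA_1+\sA_2+\sA_5&\sE_8&0\\ \hline
C_2\times D_8&C_4\times C_2&\xi_1^2\xi_2^2,\ \xi_1^2\xi_2^{-2}&2\sA_1+2\sA_3&\sE_8&0\\ \hline
\end{array}
$$
Column $R$ lists the singularities of $S/G$. They are half of those of $S/H$, which are given in \cite{Ni1}.
Column $\overline R$ will be computed below, and $R'$ is the orthogonal complement of $\overline R$ in $\sE_8$.
From \cite[Theorem 3.9]{HK2} we use
\begin{equation}\label{HKlattices}
M_G\cong U(2)\oplus R'(-2),\qquad N_{C_2^2}\cong U(2)^{\oplus2}\oplus\sD_4(-2).
\end{equation}

The K3 surface $\hat S$ inherits an Enriques involution $\hat\iota$, and $\hat T:=\hat S/\langle\hat\iota\rangle$ is the minimal resolution of $S/G$.
It is again a Horikawa model.
Indeed, in each row of the table an $H$-invariant $F\in\mathcal V$ has the form $\hat F\circ s$ with $\hat F\in\mathcal V$.
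The polynomials $c_0+c_1(s_1+s_1^{-1})+c_2(s_2+s_2^{-1})$ occur among the $\hat F$, and for generic $c_i$ their $(4,4)$-curves are singular only at four ordinary triple points.
Hence $\hat F\in\mathcal V^\circ$ for generic $F$, and then $\hat S=S_{\hat F}$.

Write $E=\C/L$ and $E/H=\C/L'$. Choose a basis $a,b$ of $L$ such that
\begin{equation}\label{basis}
L'=\Z\frac ak+\Z\frac bm,\qquad m\mid k,\qquad \im(b/a)>0 .
\end{equation}
Then $n=km$, with $m=1$ if $H$ is cyclic and $m=2$ otherwise.
We have $X=(S\times\C)/\Pi$ with $\Pi=L'\rtimes\{\pm1\}$.
The elements of $\Pi\setminus L'$ are point reflections of $\C$. They form four conjugacy classes, with representatives $\iota_1,\dots,\iota_4$.
We write $\Z^w$ also for the sign representation of $\Pi$ and of $G$.

\begin{Lem}\label{groups}
We have $H_2(\Pi,\Z)\cong\Z$ and $H^3(\Pi,\Z)=0$.
The groups $H_3(\Pi,\Z)$ and $H_2(G,\Z^w)$ are generated by the images of the corresponding homology groups of the $\langle\iota_i\rangle$.
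\end{Lem}
\begin{proof}
Let $\mathcal A$ be $\Z$ or $\Z^w$. The homology of $\Pi$ relative to the four subgroups $\langle\iota_i\rangle$ is computed by the cells of $\C/\Pi$ other than the four cone points.
So it vanishes in degrees at least $3$ and is torsion free in degree $2$.
Rationally $H_2(\Pi,\mathcal A)$ is the space of $\{\pm1\}$-coinvariants of $\wedge^2L'\otimes\mathcal A$.
It follows that $H_2(\Pi,\Z)\cong\Z$, and that $H_3(\Pi,\Z)$ and $H_2(\Pi,\Z^w)$ are generated by the homology of the $\langle\iota_i\rangle$.
Universal coefficients give $H^3(\Pi,\Z)=0$.

It remains to see that $H_2(\Pi,\Z^w)\to H_2(G,\Z^w)$ is onto.
In the Hochschild--Serre spectral sequence of $L'\rtimes C_2$, the terms $E^2_{2,0},E^2_{1,1},E^2_{0,2}$ are $\Z/2$, $L'/2$ and $\wedge^2L'/2$. They consist of permanent cycles because the extension splits.
They map onto the corresponding terms $\Z/2$, $H/2$ and $\wedge^2H/2$ for $H\rtimes C_2$.
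\end{proof}

\subsection{The Lattice $\hat N_G$}
Let $S^\circ\subset S$ be the complement of the finitely many points with non-trivial stabilizer.
It is simply-connected and $H_2(S^\circ,\Z)=\Lambda$.
Put $\hat S^\circ=S^\circ/H$, $\hat T^\circ=S^\circ/G$ and $\hat\Lambda=H^2(\hat S,\Z)$.
The exceptional loci have no first cohomology. Hence $H_2(\hat S^\circ,\Z)$ is the orthogonal complement of the exceptional curves in $\hat\Lambda$, and $H_2(\hat T^\circ,\Z^w)$ is their orthogonal complement in $I_{\hat\iota}$.
The quotient map induces $\nu\colon\Lambda\to\hat\Lambda$, with
\begin{equation}\label{nu}
\nu(x)\cdot\nu(y)=\sum_{h\in H}x\cdot hy .
\end{equation}
The lattice $\hat N_G$ is the orthogonal complement of the exceptional curves in $\hat\Lambda_{\hat\iota}$, and $\nu$ identifies $N_G(n)\otimes\Q$ with $\hat N_G\otimes\Q$. We define
$$
V:=\hat N_G\cap I_{\hat\iota}=H_2(\hat T^\circ,\Z^w),\qquad
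B:=\{(r,\ell,r')\in U\oplus M_G\mid r\equiv r'\bmod2\}.
$$

\begin{Thm}\label{duality}
There is an isometry $\phi\colon U\oplus M_G\to\hat N_G$ with $\phi(B)=V$.
For every $g\in G\setminus H$, it extends to an isometry $U\oplus\Lambda^g\to\hat\Lambda_{\hat\iota}$.
\end{Thm}
\begin{proof}
By deformation we may take $S=S_F$ with $F=1-\sum c_\alpha\xi^\alpha$. The sum is over the non-constant $H$-invariant monomials, and the $c_\alpha=c_{-\alpha}$ are generic small positive numbers.
On the surface $u^2=\hat F(s)$ consider
$$
\gamma=\{|s_1|=|s_2|=1,\ u>0\},\qquad \delta=\{s_1>0,\ s_2>0,\ u\in\R\}.
$$
Both lie in $\hat S^\circ$. The first is a torus. The second is a sphere, because $1-\hat F$ is a proper strictly convex function of $(\log s_1,\log s_2)$.
They are totally real and meet transversally in one point.
With suitable orientations we get $\gamma^2=0$, $\delta^2=-2$ and $\gamma\cdot\delta=-1$.
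The image of $\delta$ in $\hat T$ is a real projective plane, so $\delta\in I_{\hat\iota}$.
The cycle $\gamma+\hat\iota\gamma$ is the inverse image of a null-homologous torus in $\PP^1\times\PP^1$, so $\gamma$ is anti-invariant.
Thus $\gamma$ and $\delta$ span a copy of $U$ in $\hat N_G$. Let $W\subset\hat\Lambda_{\hat\iota}$ be its complement, as in Lemma \ref{allcock}.

Let $R\subset W$ be spanned by the classes $c-\hat\iota c$ of exceptional curves $c$.
With the form $-(\ ,\ )$ it is the root lattice $R$ of the table.
The homology sequence of the pair $(\hat T,\hat T^\circ)$ contains
$$
I_{\hat\iota}\to R^*\to H_1(G,\Z^w)\to H_1(C_2,\Z^w)=0 ,
$$
and $H_1(G,\Z^w)\cong H$ by the Hochschild--Serre spectral sequence.
Since $I_{\hat\iota}^*=I_{\hat\iota}$, the lattice $R$ has index $n$ in its primitive closure $\overline R$ in $I_{\hat\iota}$.
Moreover $\overline R\subset W$, so $\overline R$ is even for the form $-(\ ,\ )$.
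For $n>1$ its rank and determinant are $(4,4)$, $(6,4)$, $(6,3)$, $(7,2)$ or $(8,1)$.
The only even positive definite lattices with these invariants are $\sD_4,\sD_6,\sE_6,\sE_7,\sE_8$. This gives the column $\overline R$.

It follows that $R^\perp_W(1/2)$ has the signature and discriminant form of $U\oplus R'(-1)$.
This lattice is unique in its genus \cite[Corollary 1.13.3]{Ni2}, so (\ref{HKlattices}) gives an isometry $M_G\to R^\perp_W$.
Extend it by $(0,0,1)\mapsto\gamma$ and $(1,0,1)\mapsto\delta$ to obtain $\phi$. Lemma \ref{allcock} shows that $\phi(B)=V$.

For the last assertion, we must show that two primitive embeddings of $U\oplus R'(-1)$ in $U\oplus\sE_8(-1)$ differ by an isometry of the target.
Splitting off $U$, we are reduced to embeddings of $R'$ in $\sE_8$.
The complement of such an embedding is isomorphic to $\overline R$, and every automorphism of the discriminant form of $\overline R$ comes from a diagram automorphism.
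The assertion follows from \cite[Proposition 1.6.1]{Ni2}.
\end{proof}

In particular, the restriction of $\Phi(z)$ from $\Lambda^g\otimes\C$ to $M_G\otimes\C$ does not depend on $g$.

\begin{Lem}\label{span}
We have $V=\sum_{g\in G\setminus H}\nu(I_g)$.
\end{Lem}
\begin{proof}
The covering $S^\circ/\langle g\rangle\to\hat T^\circ$ induces the map $\nu\colon I_g\to V$ on $H_2(-,\Z^w)$.
Compare the sequences (\ref{hopf}) for the actions of $\langle g\rangle$ and $G$ on $S^\circ$.
They show that $\nu(I_g)$ contains the kernel of $V\to H_2(G,\Z^w)$ and maps onto the image of $H_2(\langle g\rangle,\Z^w)$.
Now apply Lemma \ref{groups}.
\end{proof}

\subsection{Brauer Groups}

\begin{Thm}\label{brauer}
We have $\Br(X)\cong\Z/2$ if $H$ is cyclic, and $\Br(X)=0$ otherwise.
\end{Thm}
\begin{proof}
Since $h^{2,0}(X)=0$, the group $\Br(X)$ is isomorphic to the torsion of $H^3(X,\Z)$, hence to that of $H_2(X,\Z)$.
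Compare (\ref{hopf}) for the actions of $\Pi$ and of its subgroups of order two on $S\times\C$.
The group $G$ is generated by $G\setminus H$, and $(1-g)\Lambda\subset I_g$ for $g\in G\setminus H$. So Lemma \ref{groups} gives an exact sequence
$$
0\to\Lambda\Big/\sum_{g\in G\setminus H}I_g\to H_2(X,\Z)\to\Z\to0 .
$$
The group $H_0(H,\Lambda)$ is torsion free \cite[Lemma 3.13]{HK2}. Hence (\ref{hopf}) for the action of $H$ on $S^\circ$ becomes
$$
0\to H_0(H,\Lambda)\stackrel{\nu}{\to}H_2(\hat S^\circ,\Z)\to\wedge^2H\to0 .
$$
By Lemma \ref{span} we get $\Lambda/\sum I_g\cong\nu(\Lambda)/V$, whose torsion is $(\nu(\Lambda)\cap\hat N_G)/V$.
The group $\hat N_G/V$ has order $2$ and is generated by the torus $\gamma$.
The inverse image of $\gamma$ in $S$ is connected, so $\pi_1(\gamma)\to H$ is onto and the image of $\gamma$ generates $\wedge^2H$.
Therefore $\gamma\in\nu(\Lambda)$ if and only if $H$ is cyclic.
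\end{proof}

\begin{Rem}\label{REM_error}
In \cite[Section 3.3]{HK2} it is stated that the image $Q\cong\Z/2$ of $I_g$ in $H_0(G,\Lambda)$ is the same for the four Enriques fibers of $X\to E/G$.
By the proofs above, the four images generate $V/(1-\hat\iota)\nu(\Lambda)\cong H_2(G,\Z^w)$.
The spectral sequence in Lemma \ref{groups} shows that this group has order at least $2\,|H/2H|$. So the statement holds only for odd $n$.
\end{Rem}

\subsection{Integral Structures}
We identify $H^3(X,\Q)=H_3(X,\Q)$ with $\hat N_G\otimes L\otimes\Q$ by
$$
\pi_*(x\otimes c)\longmapsto(1-\hat\iota)\nu(x)\otimes c\qquad(x\in\Lambda,\ c\in L=H_1(E,\Z)).
$$
By (\ref{nu}), the intersection form of $X$ becomes the product of $(\ ,\ )$ and the intersection form of $L$.
The line $H^{3,0}(X)$ is spanned by $\omega_{\hat S}\otimes\omega_E$, where $\omega_E$ spans the kernel of $L\otimes\C\to\C$.

For $G=C_2^3$, Theorem \ref{duality} shows that $V^*/V\cong(\Z/2)^2$ has generators $y_1,y_2$ with $(y_1,y_2)=0$ and $(y_i,y_i)=-1/2$.
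In this case we put $J=V+\Z(y_1+y_2)$, so that $J^*=J$.

\begin{Prop}\label{H3}
If $G\ne C_2^3$, then $H^3(X,\Z)_f=(V\otimes b)\oplus(V^*\otimes a)$.
If $G=C_2^3$, then $H^3(X,\Z)_f=J\otimes L$.
\end{Prop}
\begin{proof}
Let $g\in G\setminus H$, let $c\in L'$ have image $h\in H$, and let $x\in I_g\cap I_{hg}$. We claim that $\nu(x)\otimes c$ is integral.
If $p\in\C$ is the center of a point reflection lifting $g$, then $p+c/2$ is the center of one lifting $hg$.
The two ends of the chain $x\times[p,p+c/2]$ map to Enriques surfaces $S/\langle g\rangle$ and $S/\langle hg\rangle$ in $X$, and they bound there.
Adding bounding chains in these surfaces, we obtain a $3$-cycle in $X$.
The space $H^3(X,\R)$ is spanned by invariant products of a closed $2$-form on $S$ and a constant $1$-form on $E$, and these forms vanish on the added chains.
So the class of the cycle is $\frac12\pi_*(x\otimes c)=\nu(x)\otimes c$, as claimed.

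Taking $c\in L$ and using Lemma \ref{span}, we get $V\otimes L\subset H^3(X,\Z)_f$.
Next let $y\in V^*$, and let $x\in N_G\otimes\Q$ satisfy $\nu(x)=ny$.
By (\ref{nu}) we have $(x,x')=(y,\nu(x'))\in\Z$ for all $x'\in I_g$. Hence $x\in I_g^*=I_g$ for every $g\in G\setminus H$, and $V^*\otimes nL'\subset H^3(X,\Z)_f$.

\underline{Case $G\ne C_2^3$.}
Either $H$ is cyclic and $a\in nL'$, or $G=C_2\times D_8$ and $V^*=V$.
In both cases $H^3(X,\Z)_f$ contains the unimodular lattice $(V\otimes b)\oplus(V^*\otimes a)$, so the two are equal.

\underline{Case $G=C_2^3$.}
By duality $H^3(X,\Z)_f\subset V^*\otimes L$.
Suppose that an integral class $y\otimes b+y'\otimes a$ has $y\notin J$. Subtracting an element of $V\otimes b$, we may assume that $y$ is $y_1$ or $y_2$, so that $y\cdot y=-1$.
Let $h\in H$ be the image of $a/2$ and let $\hat S'$ be the minimal resolution of $S/\langle h\rangle$.
Pull the class back to the double covering $(S\times E)/\langle h,\iota\rangle$ of $X$, to which the previous case applies with the same $a,b$.
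The pull-back acts on the first tensor factor and doubles the form.
So the new coefficient of $b$ is a class of square $-2$ in $H^2(\hat S',\Z)$.
It belongs to the lattice $N_{C_2^2}$ of the induced action of $G/\langle h\rangle$ on $\hat S'$.
This is impossible, since by (\ref{HKlattices}) all squares in that lattice are divisible by $4$.
Thus $y\in J$. As $L'=\frac12L$, we may exchange $a$ and $b$, so $y'\in J$ too.
Hence $H^3(X,\Z)_f\subset J\otimes L$, and both lattices are unimodular.
\end{proof}

For a Calabi--Yau threefold $Y$, let $\KK(Y)\subset H^{\mathrm{ev}}(Y,\C)$ be the lattice of classes $\mathrm{ch}(\mathcal E)\widehat\Gamma_Y$ with $\mathcal E\in K^0_{\mathrm{top}}(Y)$. Here
$$
\widehat\Gamma_Y=1+\frac{c_2(Y)}{24}-\frac{\zeta(3)\,c_3(Y)}{(2\pi i)^3}.
$$
This is the usual integral structure of the A-model \cite{Ir,KKP}. The Euler form on it is unimodular by Poincar\'e duality in K-theory.

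Since $c_3(X)=0$, the lattice $\KK(X)$ consists of Mukai vectors.
Let $D$ be the class of a reduced Enriques fiber of $X\to E/G$. Its pull-back to $S\times E$ is $n$ times the point class of $E$.
Pull-back identifies $H^{\mathrm{ev}}(X,\Q)$ with $(U\oplus M_G)\otimes(\Q1\oplus\Q D)$. The two summands are isotropic for the Euler form, and $\chi(x\otimes1,y\otimes D)=-(x,y)$.

\begin{Prop}\label{Kgroup}
For all eight groups, $\KK(X)=(B\otimes1)\oplus(B^*\otimes D)$.
\end{Prop}
\begin{proof}
The cokernel of the restriction $H^2(X,\Z)\to M_G$ embeds in $H^3(\Pi,\Z)=0$.
So for each $\ell\in M_G$ there is a line bundle with first Chern class $\ell+tD$ for some $t\in\Q$.
Its Euler characteristic is $t(1+\ell^2/4)$, whence $t\in\Z$ if $\ell^2=0$.
By (\ref{HKlattices}), $M_G$ is spanned by isotropic vectors. Therefore $H^2(X,\Z)_f=M_G\oplus\Z D$.
The Mukai vectors $(1,\ell,1+\ell^2/2)\otimes(1+tD)$ of line bundles span $(B\otimes1)\oplus(B\otimes D)$.

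Conversely, let $\mathcal E$ have Mukai vector $(r,\ell,r')\otimes1+y\otimes D$.
Then $r+r'=\chi(S,\mathcal E)=2\chi(S/\langle\iota\rangle,\mathcal E)$, so $(r,\ell,r')\in B$. Pairing with $B\otimes1$ gives $y\in B^*$.
Thus $\KK(X)\subset(B\otimes1)\oplus(B^*\otimes D)$, and both lattices are unimodular.
\end{proof}

\section{Genus One Invariants}
For a subgroup $K\subset H$, let $S_K\subset S$ be the set of points with stabilizer exactly $K$, and put
$$
e_K=\eu(S_K/H)=\frac{|K|}{n}\eu(S_K),\qquad \eta_G(t)=\prod_{K\subset H}\eta\Bigl(\frac{nt}{|K|}\Bigr)^{e_K},
$$
where $\eta$ is the Dedekind function.
The singularities of $S/H$ and the relation $\sum_Ke_K\,n/|K|=24$ give the following table, in which $j^e$ stands for $\eta(jt)^e$.
\begin{equation}\label{etatable}
\begin{array}{|c|c|c|c|c|c|c|c|c|}\hline
H&C_1&C_2&C_3&C_4&C_5&C_6&C_2\times C_2&C_4\times C_2\\ \hline
\eta_G&1^{24}&1^82^8&1^63^6&1^42^24^4&1^45^4&1^22^23^26^2&2^{12}&2^44^4\\ \hline
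\end{array}
\end{equation}
In every case $\sum_Ke_K=2\rho+4$.

\subsection{A-Model Computation}
The genus one potential of a Calabi--Yau threefold $Y$ is the following series in a complexified K\"ahler class $\kappa$:
$$
F_1^Y(\kappa)=-\frac{2\pi i}{24}\int_Yc_2(Y)\,\kappa+\sum_{\beta\ne0}N^Y_{1,\beta}\,e^{2\pi i\int_\beta\kappa}.
$$

\begin{Prop}\label{Amodel}
The genus zero Gromov--Witten invariants of $X$ vanish in all non-zero degrees. For $z\in M_G\otimes\C$ we have
$$
\exp\bigl(-2F_1^X(z+tD)\bigr)=\Phi(z)\,\eta_G(t).
$$
\end{Prop}
\begin{proof}
Let $f\colon\Sigma\to X$ be a non-constant stable map of genus at most one.
The image of $\pi_1(\Sigma)$ in $\Pi$ is abelian, so it either lies in $L'$ or is conjugate to one of the $\langle\iota_i\rangle$.
Its conjugacy class is locally constant in families. We treat the resulting open and closed parts of the moduli space separately.

\underline{Case of image $\langle\iota_i\rangle$.}
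Here the genus is one. Since $\langle\iota_i\rangle$ is its own normalizer, $f$ lifts uniquely to $(S\times\C)/\langle\iota_i\rangle$.
This is the total space of the canonical bundle of the Enriques surface $T_i=S/\langle\iota_i\rangle$.
The pull-back of that bundle to $\Sigma$ is a non-trivial flat line bundle of order two, so it has no cohomology.
Hence this part of the moduli space, with its obstruction theory, is the space of stable maps to $T_i$ which do not lift to $S$.
The maps which do lift contribute nothing to the invariants of $T_i$, because the virtual classes of $S$ vanish in non-zero degree.
By Theorems \ref{oberdieck} and \ref{duality}, the four parts together contribute $-\frac12\log\Phi(z)$.

\underline{Case of image in $L'$.}
This part is doubly covered by the space of stable maps to $X^+=(S\times E)/H$, so it contributes one half of the invariants of $X^+$.
The form $\omega_S$ descends to $X^+$.
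By \cite[Section 6]{KL}, the virtual class is supported on the maps which are tangent to the kernel of this form, that is, on maps into fibers of $X^+\to S/H$.
There are no such maps of genus zero.

In genus one, these maps form an open and closed part, and their domains are smooth.
The composite $\Sigma\to E/H$ is the \'etale covering given by a sublattice $L_0\subset L'$ of index $d=\int_\Sigma f^*D$, and $f$ is determined by a point of the fixed locus $S^{L_0}$.
The moduli stack is $[S^{L_0}/(L'/L_0)]$.
The normal bundle of $f$ is a sum of flat unitary line bundles, and its trivial part is the tangent space of $S^{L_0}$.
So the obstruction bundle pulls back to the tangent bundle of $S^{L_0}$, and the contribution to the invariant of $X^+$ is $\eu(S^{L_0})/d$.

Put $q=e^{2\pi it}$, and let $L_K\subset L'$ be the inverse image of $K$, of index $n/|K|$.
A lattice of rank two has $\sum_{j'\mid j}j'$ sublattices of index $j$. Hence
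$$
\sum_{L_0}\eu(S^{L_0})\frac{q^d}{d}
=\sum_K\eu(S_K)\sum_{L_0\subset L_K}\frac{q^d}{d}
=-\sum_Ke_K\log\prod_{j\ge1}\bigl(1-q^{jn/|K|}\bigr).
$$
Finally $\int_Xc_2(X)(z+tD)=12t$, so the linear term of $F_1^X$ supplies the leading factor $q$ of $\eta_G$.
\end{proof}

\subsection{B-Model Computation}
For a holomorphic isometry $g$ of a compact K\"ahler manifold $Z$, put
$$
\Theta_Z(g)=-\frac{d}{d\sigma}\Big|_{\sigma=0}\sum_{p,q}(-1)^{p+q}\,pq\,\mathrm{Tr}\bigl(g\,\Box_{p,q}^{-\sigma}\bigr),
$$
where the trace is over the non-zero spectrum of the Laplacian on $(p,q)$-forms.
For a Ricci-flat metric, the BCOV invariant $\tb(X)$ of \cite{FLY} is the product of $\exp\Theta_X(1)$ and a factor which is constant under deformations with fixed K\"ahler class. It is independent of the metric.
For $E\cong\C/(\Z+\Z\tau)$, put $\|\eta(E)\|^4=(\im\tau)|\eta(\tau)|^4$.
Kronecker's limit formula states that $\exp\Theta_E(1)=C\,\mathrm{Area}(E)\,\|\eta(E)\|^4$ for a flat metric.
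For an Enriques involution $g$, it is proved in \cite[Section 13]{FLY} that
\begin{equation}\label{FLY}
\tb\bigl((S\times E)/\langle(g,-1)\rangle\bigr)=C\,\|\Phi(S/\langle g\rangle)\|^2\,\|\eta(E)\|^{48}.
\end{equation}

\begin{Prop}\label{Bmodel}
There is a constant $C$ depending only on $G$ such that
$$
\tb(X)=C\,\|\Phi(\hat T)\|^2\prod_{K\subset H}\|\eta(E/K)\|^{2e_K}.
$$
\end{Prop}
\begin{proof}
The Ricci-flat metric of $X$ lifts to a product metric on $S\times E$.
Write $p=p_S+p_E$ and $q=q_S+q_E$ for the degrees of a form on the product.
On a non-zero eigenspace of either factor, $\partial$ and $\bar\partial$ are exact. So the supertraces of $g$, $gp$ and $gq$ vanish there.
On the harmonic forms, the supertrace of $g$ is the Euler number of the fixed locus. Expanding $pq$, we obtain
$$
\Theta_X(1)=\frac1{2n}\sum_{g\in G}\bigl(\eu(E^g)\,\Theta_S(g)+\eu(S^g)\,\Theta_E(g)\bigr).
$$
For $g\notin H$ we have $\eu(E^g)=4$ and $\eu(S^g)=0$.
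For $g\in H$ we have $\eu(E^g)=0$ and $\eu(S^g)=\sum_{K\ni g}\eu(S_K)$.
Since $\sum_{g\in K}\Theta_E(g)=|K|\,\Theta_{E/K}(1)$, it follows that
$$
\Theta_X(1)=\frac2n\sum_{g\in G\setminus H}\Theta_S(g)+\frac12\sum_Ke_K\,\Theta_{E/K}(1).
$$
Apply this first to the group $\langle g\rangle$. Then (\ref{FLY}) shows that $2\Theta_S(g)-\log\|\Phi(S/\langle g\rangle)\|^2$ is constant under deformations with fixed K\"ahler class.
A K\"ahler class of $X$ stays K\"ahler under all small deformations, and the family is connected. Hence
$$
\tb(X)=C\prod_{g\in G\setminus H}\|\Phi(S/\langle g\rangle)\|^{2/n}\ \prod_K\|\eta(E/K)\|^{2e_K}.
$$

It remains to compare the first product with $\|\Phi(\hat T)\|^2$. By continuity we may assume that $S=S_F$ and $\hat S=S_{\hat F}$.
Translation by a square root of $h\in H$ conjugates $h\iota$ to $\iota$. So Lemma \ref{horikawa} holds for $S_F/\langle h\iota\rangle$, with the product taken over $\xi^2=h$.
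Now
$$
\prod_{h\in H}\prod_{\xi^2=h}F(\xi)=\prod_{s^2=1}\hat F(s)^n,\qquad
\int_{\hat S}\omega_{\hat F}\wedge\overline{\omega}_{\hat F}=n\int_S\omega_F\wedge\overline{\omega}_F ,
$$
the latter because $\omega_{\hat F}$ pulls back to $\pm n\,\omega_F$.
Thus the first product equals $n^{-4}\|\Phi(\hat T)\|^2$.
\end{proof}

The elliptic factor simplifies when $H$ is not cyclic.
By the identity $|\eta(2\tau)\eta(\frac\tau2)\eta(\frac{\tau+1}2)|=|\eta(\tau)|^3$, the product of $\|\eta(E/K)\|$ over the three subgroups $K\subset E$ of order two is $C\|\eta(E)\|^3$.
For $H=C_2\times C_2$, we have $e_K=4$ for these three subgroups.
For $H=C_4\times C_2$, we have $e_K=2$ for the two cyclic subgroups of order four and for the two subgroups of order two other than $2H$.
All other $e_K$ vanish. These values follow from the facts that stabilizers are cyclic and that symplectic automorphisms of order $2$ and $4$ have $8$ and $4$ fixed points \cite{Ni1}.
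Applying the identity to $E$, and in the second case also to $E/2H$, we get
\begin{equation}\label{noncyclic}
\prod_K\|\eta(E/K)\|^{2e_K}=
\begin{cases}
C\,\|\eta(E)\|^{24}&\text{if }H=C_2\times C_2,\\
C\,\|\eta(E)\|^8\,\|\eta(E/2H)\|^8&\text{if }H=C_4\times C_2 .
\end{cases}
\end{equation}

\section{Mirror Symmetry}

\subsection{Mirror Isomorphisms}\label{SECT_def}
Let $Y$ be a Calabi--Yau threefold.
We assume that the Gromov--Witten series of $Y$ under consideration converge on a tube $H^2(Y,\R)+i\,\mathcal C$, with $\mathcal C$ a non-empty convex open subset of the K\"ahler cone.
For $Y=X$ this holds by Proposition \ref{Amodel}.
In a flat frame, the Hodge filtration of the A-model is generated by the derivatives of the $J$-function $\Omega_Y(\kappa)\in H^{\mathrm{ev}}(Y,\C)$ (see \cite{CK,Ir}).
It is the sum of $e^\kappa$ and a term in $H^4\oplus H^6$ which is linear in the genus zero invariants of non-zero degree. It satisfies
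\begin{equation}\label{monodromy}
\Omega_Y(\kappa+\ell)=e^\ell\,\Omega_Y(\kappa)\qquad(\ell\in H^2(Y,\Z)).
\end{equation}

\begin{Def}
A mirror isomorphism from $Y$ to $X$ is a linear isomorphism $\mu\colon\KK(Y)\otimes\Q\to H^3(X,\Q)$ with the following properties.
\begin{enumerate}
\item It takes the Euler form to a multiple of the intersection form.
\item For $\kappa$ in a non-empty open subset of the tube, $\mu(\Omega_Y(\kappa))$ spans $H^{3,0}(X_\kappa)$ for a marked deformation $X_\kappa$ of $X$.
\end{enumerate}
We call $\mu$ integral if $\mu(\KK(Y))=H^3(X,\Z)_f$.
\end{Def}

Such a $\mu$ is an isomorphism of variations of Hodge structure over the mirror map $\kappa\mapsto X_\kappa$. In particular it identifies the Yukawa couplings up to a constant.
Put $e^{-\mathcal K}=|\int_X\mu(\Omega_Y)\wedge\overline{\mu(\Omega_Y)}|$.
Since $\eu(X)=0$, the {\it BCOV formula} \cite{BCOV,FLY} is the identity
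\begin{equation}\label{BCOV}
\tb(X_\kappa)=C\,\bigl|\exp(-F_1^Y(\kappa))\bigr|^4\;e^{-(h^{2,1}(X)+3)\mathcal K}\,\det(\partial_i\bar\partial_j\mathcal K)
\end{equation}
on such an open set, where the derivatives are taken in linear coordinates on $H^2(Y,\C)$.

We have $h^{2,1}(X)=\rho+1$. In both situations below there will be affine coordinates $(z,t)$, with $z$ in a complexified Lorentzian space of dimension $\rho$, in which $e^{-\mathcal K}=C\,(\im z)^2\,\im t$.
By homogeneity and Lorentz invariance we then have
\begin{equation}\label{metric}
e^{-(\rho+4)\mathcal K}\det(\partial_i\bar\partial_j\mathcal K)=C\,\bigl((\im z)^2\bigr)^4\,(\im t)^{\rho+2}.
\end{equation}

\subsection{Self-Mirror Symmetry}\label{SECT_pos}

\begin{Thm}\label{positive}
There is a mirror isomorphism from $X$ to itself which satisfies the BCOV formula.
It is integral if $H$ is cyclic, and integral over $\Z[1/2]$ otherwise.
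For $G=C_2\times D_8$ there is also an integral mirror isomorphism from $X$ to itself.
\end{Thm}
\begin{proof}
By Proposition \ref{Amodel}, $\Omega_X(z+tD)=e^z\otimes(1+tD)$.
Let $\phi$ be as in Theorem \ref{duality}.
The lines $\C\phi(e^z)$ with $\im z$ in the positive cone fill one component of the period domain of $\hat N_G$.
Composing $\phi$ with $-1$ on $M_G$ if necessary, we may assume that this component contains the period of $\hat S$.
A dense open subset of it consists of periods of $G$-equivariant deformations of $S$ (\cite{HK1}, \cite[Section 4.1]{HK2}).

For $j\in\{1,2\}$ define
$$
\mu_j(x\otimes1)=\phi(x)\otimes b,\qquad \mu_j(x\otimes D)=-j\,\phi(x)\otimes a .
$$
This map respects the two forms up to a scalar, and $\mu_j(\Omega_X)=\phi(e^z)\otimes(b-jt\,a)$.
Hence $\mu_j$ is a mirror isomorphism. In the threefold $X_\kappa$, the surface $\hat S$ has period $\phi(e^z)$, and $E$ is given by $a=1$, $b=jt$.
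By Propositions \ref{H3} and \ref{Kgroup}, $\mu_1$ is integral whenever $G\ne C_2^3$, and $\mu_2$ is integral over $\Z[1/2]$.

We check (\ref{BCOV}) for $\mu_m$, with $m$ as in (\ref{basis}).
Since $\phi$ extends to $U\oplus\Lambda^g$, we have $\|\Phi(\hat T)\|^2=((\im z)^2)^4|\Phi(z)|^2$.
By Propositions \ref{Amodel} and \ref{Bmodel} and (\ref{metric}), it remains to show that
$$
\prod_K\|\eta(E/K)\|^{2e_K}=C\,(\im t)^{\rho+2}\,|\eta_G(t)|^2 .
$$
If $H$ is cyclic, then $E/K$ has modulus $|K|t$.
The identity holds because $\sum e_K=2\rho+4$ and because, in (\ref{etatable}), the factors $\eta(dt)$ and $\eta(nt/d)$ have the same exponent for every $d\mid n$.
If $H$ is not cyclic, then $E$ has modulus $2t$, and for $H=C_4\times C_2$ the curve $E/2H$ has modulus $4t$.
The identity then follows from (\ref{noncyclic}) and (\ref{etatable}).
\end{proof}

\subsection{The Two Non-Cyclic Families}
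We now show that the denominator $2$ cannot be removed by choosing another cusp or another mirror threefold.

\begin{Thm}\label{negative}
Let $Y$ be any Calabi--Yau threefold.
If $G=C_2^3$, there is no integral mirror isomorphism from $Y$ to $X$.
If $G=C_2\times D_8$, no integral mirror isomorphism from $Y$ to $X$ satisfies the BCOV formula.
\end{Thm}
\begin{proof}
For $G=C_2\times D_8$ put $J=V$.
In both cases $H^3(X,\Z)_f=J\otimes L$ by Proposition \ref{H3}, and $J$ is unimodular of signature $(2,\rho)$ for the form $(\ ,\ )$.
Suppose that an integral mirror isomorphism is given, and use it to identify $\KK(Y)$ with $J\otimes L$. Comparing ranks gives $h^{1,1}(Y)=\rho+1$.

We first determine the cubic form of $Y$.
The periods of the deformations of $X$ lie in the Segre variety $\mathcal P=\mathcal Q\times\PP(L\otimes\C)$, where $\mathcal Q\subset\PP(J\otimes\C)$ is the isotropic quadric.
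By analytic continuation, $\kappa\mapsto\C\Omega_Y(\kappa)$ maps the whole tube into $\mathcal P$.
This map is an immersion and $\dim\mathcal P=\rho+1$, so its image is Zariski dense.
By (\ref{monodromy}), the unipotent operators $e^\ell$ with $\ell\in H^2(Y,\Z)$ preserve $\mathcal P$.
Therefore the operator $N_\ell$ of multiplication by $\ell$ lies in $\mathfrak{so}(J\otimes\Q)\oplus\mathfrak{sl}(L\otimes\Q)$.

Let $\ell$ be ample and write $N_\ell=N'\otimes1+1\otimes N''$.
By the hard Lefschetz theorem, $N_\ell$ has one Jordan block of size $4$ and all its other blocks have size $2$.
If $N''$ were zero, the blocks would occur in pairs. So $N''\ne0$, and by the Clebsch--Gordan rule $N'$ has one block of size $3$ and all others of size $1$.
Let $v\in J$ be a primitive vector spanning the image of $N'^2$. It is isotropic.
Choose $v'\in J$ with $(v,v')=1$, and put $P=\langle v,v'\rangle^\perp$. This is a unimodular lattice of signature $(1,\rho-1)$.
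Choose a basis $\alpha,\beta$ of $L$ with $N''\alpha=0$.

The weight filtration of $N_\ell$ is the filtration by cohomological degree. It is also the tensor product of the filtrations $\Z v\subset v^\perp\subset J$ and $\Z\alpha\subset L$.
The graded pieces of $\KK(Y)$ in degrees $0$, $2$ and $6$ are the integral cohomology groups modulo torsion. Hence
$$
H^0(Y,\Z)=\Z\,v'\otimes\beta,\qquad H^2(Y,\Z)_f=(P\otimes\beta)\oplus\Z\,v'\otimes\alpha,\qquad H^6(Y,\Z)=\Z\,v\otimes\alpha
$$
in the associated graded group. We choose signs so that $v'\otimes\beta$ represents $1$.

For every $\ell\in H^2(Y,\Z)_f$, the operator $N_\ell$ raises the degree by $2$. So it has the form $N_p\otimes1+d\,(1\otimes N_\circ)$ with $p\in P\otimes\Q$ and $d\in\Q$, where
$$
N_p(x)=(x,v)p-(x,p)v,\qquad N_\circ\beta=\alpha,\qquad N_\circ\alpha=0 .
$$
Applying it to $v'\otimes\beta$ shows that $\ell=p\otimes\beta+d\,v'\otimes\alpha$. Thus $p$ and $d$ run over $P$ and $\Z$.
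We compute $N_\ell^3(v'\otimes\beta)=-3d\,(p,p)\,v\otimes\alpha$. The Riemann--Roch theorem on $Y$ now gives
\begin{equation}\label{RR}
\chi(p;d):=\pm\frac d2\,(p,p)+\frac1{12}\int_Yc_2(Y)\,\ell\ \in\ \Z\qquad(p\in P,\ d\in\Z),
\end{equation}
with a fixed sign.

\underline{Case $G=C_2^3$.}
By (\ref{RR}), $\chi(p;1)-\chi(p;0)-\chi(0;1)=\pm(p,p)/2$ is an integer for all $p\in P$.
So $P$ is an even unimodular lattice of signature $(1,3)$. No such lattice exists.

\underline{Case $G=C_2\times D_8$.}
Here $\rho=2$. Let $\ell_0$ be the class with $p=0$ and $d=1$.
By (\ref{RR}), $\int_Yc_2(Y)\ell_0$ is divisible by $12$. Hence $\exp(-2F_1^Y)$ is invariant under $\kappa\mapsto\kappa+\ell_0$.
The vector $\Omega_Y(\kappa)$ lies over $\mathcal P$ and has constant term $1$, so
$$
\Omega_Y(\kappa)=(v'+z+\lambda v)\otimes(\beta+t\alpha),\qquad z\in P\otimes\C,\quad t\in\C,
$$
where $\lambda$ is determined by $z$ and isotropy.
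The terms of degree $2$ show that $z\otimes\beta+t\,v'\otimes\alpha$ differs from $\kappa$ by a constant.
So $(z,t)$ are affine coordinates to which (\ref{metric}) applies, and translation by $\ell_0$ is $t\mapsto t+1$.
Changing the sign of $\alpha$ if necessary, we may assume that $\im t>0$.
Then $E$ has modulus $t$, and $E/2H$ has modulus $t'\in\{2t,\ t/2,\ (t+1)/2\}$.

Suppose that the BCOV formula holds, and fix $z$. Proposition \ref{Bmodel}, (\ref{noncyclic}) and (\ref{metric}) give
$$
\exp(-2F_1^Y)=C\,\eta(t)^4\eta(t')^4
$$
on an open set of values of $t$, hence on a horizontal strip.
The right-hand side is then invariant under $t\mapsto t+1$ on the whole upper half-plane.
But its leading term is a multiple of $e^{2\pi it/2}$ or $e^{2\pi it/4}$, a contradiction.
\end{proof}

Theorem \ref{negative} concerns the A-models of smooth projective threefolds. It does not exclude singular or non-commutative mirrors of the two non-cyclic families.

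\end{document}
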